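\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Uniqueness of the value under restricted cooperation]{Hodge decomposition and the uniqueness of the value under restricted cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove an analog of Shapley's uniqueness theorem for games with
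  arbitrary restrictions on coalition formation. On the connected
  subgraphs of the coalition hypercube, exactly one value is
  efficient, depends only on marginal contributions, and is unchanged
  when players delegate their decisions to agents. It is the value
  that Stern and Tettenhorst defined using the combinatorial Hodge
  decomposition. The axioms involve no linearity, continuity, or inner
  product. The proof shows that finitely many copies of any game can
  be coupled so that each player's total marginal contribution is
  path-independent. We also treat weighted graphs, identify the unique
  such value when players can join but never leave, and characterize
  least-squares ranking from incomplete comparisons.
\end{abstract}

\maketitle

\section{Introduction}

The Shapley value owes its standing to a uniqueness theorem: a few
qualitative requirements leave only one way to divide the gains from
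cooperation (\citet{Shapley1953}, \citet{Young1985}). The theorem
relies on the symmetry of the hypercube of coalitions. When some
coalitions, or some moves between them, are infeasible, there may be
no symmetry left, and the same requirements admit many solutions. Is
any one of them canonical?

\citet{StTe2019} proposed a candidate. They decomposed a game on any
connected subgraph of the hypercube into one component per player, by
orthogonally projecting that player's marginal contributions onto the
gradients. They also observed that the properties they established do
not determine this decomposition, even on the full hypercube, and that
under restrictions other choices of inner product give other
payoffs. Averaging over feasible orders, as in \citet{FaKe1992} and
\citet{KhSeTa2016}, is yet another possibility.

In this paper, we show that one principle settles the choice. Suppose
that the players hand their decisions to agents, in such a way that
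every player has exactly the same options as before in every
situation. We require that each player's agents together receive what
the player received. Our main result, Theorem~\ref{thm:main}, is that
the Hodge value is the only efficient value with this property in
which payoffs depend only on one's own marginal contributions. This is
Young's theorem, with symmetry strengthened to invariance under
delegation, and it holds for all connected subgraphs of hypercubes.

The proof rests on a fact about arbitrary graphs
(Theorem~\ref{thm:replication}): up to an integer factor, the Hodge
projection is a sum of pullbacks to a single larger graph. In the
language of games, sufficiently many copies of any game can be played
together so that the combined game is inessential. The same idea
determines the value for weighted graphs, and for models in which
joining is irreversible. It also characterizes least-squares ranking
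on arbitrary comparison graphs.

The closest earlier characterizations supply the missing information
through a quantitative axiom. For precedence constraints,
\citet{FaKe1992} prescribe the ratios of payoffs in unanimity games by
counting feasible orders. For regular set systems, \citet{LaGr2009}
obtain the electrical value from an axiom that corresponds to
Kirchhoff's voltage law. \citet{Lim2021a,Lim2022} characterizes the
Hodge decomposition on the full, unweighted hypercube, using linearity
and a reflection identity among each player's payoffs; on general
graphs, he gives a random-walk formula for it \citep{Lim2021b}. (For a
different approach to arbitrary set systems, through dividends, see
\citet{CaGu2015}.) Here, linearity and the voltage law are both
conclusions. To our knowledge, no characterization of this kind was
previously available for general coalition graphs.

We note that the maps we use are special cases of the harmonic
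morphisms of \citet{Urakawa2000} and \citet{BaNo2009}, and that they
are well known to respect the Laplacian. Our contribution is a
converse: respecting these maps forces the Hodge decomposition. The
construction combines Kirchhoff's spanning tree formula with the
permutation description of covers, familiar from work on common covers
such as that of \citet{Leighton1982}.

\section{Preliminaries}

\subsection{Cooperative games on coalition graphs}

Unless stated otherwise, graphs are finite, simple, and connected. A
\emph{flow} on a graph $G=(V,E)$ is a real function $f$ on ordered
pairs of adjacent vertices with $f(y,x)=-f(x,y)$. The gradient of
$u\colon V\to\mathbb{R}$ is the flow $\dd u(x,y)\coloneqq u(y)-u(x)$.

Let $N$ be a finite, nonempty set of players. The hypercube on $N$ has
vertex set $2^N$, with an \emph{$i$-edge} joining $S$ to $S\sd\{i\}$
for each $i\in N$. A \emph{coalition graph} is a connected subgraph
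$G=(V,E)$ of the hypercube with $\emptyset,N\in V$. We say that $i$
\emph{can move} at $S$ if $G$ contains the $i$-edge at $S$. A
\emph{game} on $G$ is a function $v\colon V\to\mathbb{R}$ with
$v(\emptyset)=0$. The marginal contributions of player $i$ form the
flow $\dd_i v$, which equals $\dd v$ on $i$-edges and vanishes
elsewhere.

A \emph{value} assigns a vector $\phi(G,v)\in\mathbb{R}^N$ to every
game on every coalition graph, for all finite player sets. We use two
standard axioms:
\begin{enumerate}[label=(\alph*)]
\item \emph{efficiency}: $\sum_{i\in N}\phi_i(G,v)=v(N)$.
\item \emph{marginality}: if $\dd_i v=\dd_i v'$, then
  $\phi_i(G,v)=\phi_i(G,v')$.
\end{enumerate}
Marginality follows from additivity together with the
\emph{null-player property}, which says that $\phi_i(G,v)=0$ whenever
$\dd_i v=0$. \citet{Young1985} showed that (a), (b), and symmetry
characterize the Shapley value on the full hypercube.

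\subsection{Combinatorial Hodge decomposition and unit currents}

Give flows the inner product $\langle f,g\rangle=\sum f(x,y)g(x,y)$,
counting each edge once. The adjoint of $\dd$ is
$\dd^\ast f(x)=\sum_{y\sim x}f(y,x)$. Let $P$ be the orthogonal
projection onto the gradients, so that $Pf=\dd h$ if and only if
$\dd^\ast(f-\dd h)=0$. The \emph{component games} of \citet{StTe2019}
are defined by
\begin{equation*}
  \dd v_i=P\dd_i v,\qquad v_i(\emptyset)=0 .
\end{equation*}
We call $\bigl(v_i(N)\bigr)_{i\in N}$ the \emph{Hodge value}. It
satisfies marginality by definition, and it is efficient because
$\sum_i\dd_i v=\dd v$. On the full hypercube, it is the Shapley value
\citep{StTe2019}.

For a path $\gamma$ from $a$ to $b$, let $\chi_\gamma$ be the flow
equal to $1$ along $\gamma$ and $0$ on all other edges. The \emph{unit
  current} $I_{ab}\coloneqq P\chi_\gamma$ does not depend on $\gamma$,
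and
\begin{equation}
  \label{eqn:current}
  \langle I_{ab},f\rangle=h(b)-h(a)\qquad\text{whenever } Pf=\dd h .
\end{equation}
Write $\chi_{ab}$ for the flow of a single edge, and $\delta_a$ for
the indicator function of $a$. Since
$\sum_{b\sim a}\chi_{ab}=-\dd\delta_a$ is a gradient,
\begin{equation}
  \label{eqn:star}
  \sum_{b\sim a}I_{ab}=\sum_{b\sim a}\chi_{ab}=-\dd\delta_a .
\end{equation}
We will also use Kirchhoff's theorem (see
\citet[Chapter~II]{Bollobas1998}). If $\mathcal{T}$ is the set of
spanning trees, $\tau=\lvert\mathcal{T}\rvert$, and $T[a,b]$ is the
path from $a$ to $b$ in $T$, then
\begin{equation}
  \label{eqn:kirchhoff}
  \tau I_{ab}=\sum_{T\in\mathcal{T}}\chi_{T[a,b]} .
\end{equation}

\begin{definition}
  A map $\pi\colon H\to G$ on vertices is a \emph{submersion} if it
  sends adjacent vertices to equal or adjacent vertices and if, for
  every vertex $X$ of $H$, each neighbor of $\pi(X)$ is the image of
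  exactly one neighbor of $X$. It is a \emph{covering} if, in
  addition, no edge is collapsed to a vertex.
\end{definition}

Paths lift along submersions, and compositions of submersions are
submersions. Define the pullback of a flow by
$\pi^\ast f(X,Y)\coloneqq f\bigl(\pi(X),\pi(Y)\bigr)$, with value $0$
on collapsed edges. Then $\pi^\ast\dd u=\dd(u\circ\pi)$ and
$\dd^\ast\pi^\ast f=(\dd^\ast f)\circ\pi$, so
\begin{equation}
  \label{eqn:natural}
  P\pi^\ast=\pi^\ast P .
\end{equation}

\section{Characterization of the Hodge value}

\subsection{Delegation}

Suppose that each player $i\in N$ appoints a team of agents. Whenever
$i$ is able to move, exactly one of her agents is authorized to act
for her; which one may depend on the state of all the agents. An agent
works like a switch: a change in his status, in either direction,
changes that of his principal. There may also be bystanders, whose
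moves affect neither the value nor the options of any player.

\begin{definition}
  \label{def:delegation}
  Let $G$ and $G'$ be coalition graphs on $N$ and $N'$. A
  \emph{delegation} consists of a submersion $\pi\colon G'\to G$ with
  $\pi(\emptyset)=\emptyset$ and disjoint \emph{teams}
  $N'_i\subset N'$, $i\in N$, such that a $j$-edge is mapped to an
  $i$-edge if and only if $j\in N'_i$. Members of no team are
  \emph{bystanders}. The delegation is \emph{complete} if $\pi(N')=N$.
\end{definition}

Thus, $i\in\pi(S')$ if and only if $\lvert S'\cap N'_i\rvert$ is
odd. Our third axiom is the following.
\begin{enumerate}[label=(\alph*),start=3]
\item \emph{delegation invariance}: for every complete delegation and
  every $i\in N$,
  \begin{equation*}
    \phi_i(G,v)=\sum_{j\in N'_i}\phi_j(G',v\circ\pi).
  \end{equation*}
\end{enumerate}
If every team has one member and there are no bystanders, this says
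that the names of the players are irrelevant. With bystanders, it is a
version of the ``null player out'' property of \citet{DeHa1999}.

\begin{example}
  \label{ex:bystander}
  Let two unrestricted players earn $1$ together and nothing
  separately. Add a bystander $3$ who can move only while player $1$
  is present. The feasible orders are now $(1,2,3)$, $(1,3,2)$, and
  $(2,1,3)$. Averaging over them changes the payoffs of players $1$
  and $2$ from $(\frac12,\frac12)$ to $(\frac13,\frac23)$, although
  the bystander contributes nothing and obstructs nobody. Hence,
  averaging over feasible orders violates (c).
\end{example}

\begin{theorem}
  \label{thm:main}
  The Hodge value is the unique value satisfying efficiency,
  marginality, and delegation invariance.
\end{theorem}

Existence is immediate. For any delegation, we have
$\sum_{j\in N'_i}\dd_j(v\circ\pi)=\pi^\ast\dd_i v$, so
\eqref{eqn:natural} gives
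\begin{equation}
  \label{eqn:components}
  \sum_{j\in N'_i}(v\circ\pi)_j=v_i\circ\pi .
\end{equation}
The next three subsections prove uniqueness.

\subsection{Replication of arbitrary games}

A game is inessential exactly when every $\dd_i v$ is a gradient
\citep{StTe2019}. In that case, each player contributes the same total
along every path to the grand coalition, and there is nothing to
dispute. We now show that this can always be achieved by coupling
copies of the game, without changing the options available in any one
copy.

Let $G=(V,E)$ be any graph with at least one edge, and let
$m>\tau\lvert E\rvert$ be an integer. Define a set of \emph{seats}
\begin{equation*}
  \Sigma\coloneqq\mathcal{T}\sqcup\bigl(V\times\{1,\dots,m\}\bigr).
\end{equation*}
We picture the $\tau$ seats in $\mathcal{T}$ as mounted on a carriage
that travels over $G$, while the others are fixed. When the carriage
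is at $a\in V$, the seats have locations $\ell_a(T)\coloneqq a$ and
$\ell_a(x,q)\coloneqq x$. There is one copy of $G$ for each
$k\in\Sigma$, and a permutation $\sigma$ places copy $k$ in seat
$\sigma(k)$. For $(a,\sigma)\in V\times\Sym(\Sigma)$, let
\begin{equation*}
  \pi_k(a,\sigma)\coloneqq\ell_a\bigl(\sigma(k)\bigr),\qquad
  \rho(a,\sigma)\coloneqq a .
\end{equation*}

\begin{theorem}
  \label{thm:replication}
  There is a connected simple graph $H$ with vertex set
  $V\times\Sym(\Sigma)$ such that every $\pi_k\colon H\to G$ is a
  submersion and, for every flow $f$ on $G$,
  \begin{equation}
    \label{eqn:replication}
    \sum_{k\in\Sigma}\pi_k^\ast f=\tau\,\dd(h\circ\rho),
    \qquad\text{where } Pf=\dd h .
  \end{equation}
\end{theorem}

\begin{proof}
  Reserve a different index $q(e,T)<m$ for each pair
  $(e,T)\in E\times\mathcal{T}$. The graph $H$ has three kinds of
  edges.

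  \emph{Carriage moves.} Let $a\sim b$. For $T\in\mathcal{T}$, write
  $T[a,b]=(x_0,\dots,x_r)$ and $q=q(\{a,b\},T)$, and consider the
  cyclic permutation
  \begin{equation*}
    T\mapsto(x_0,q)\mapsto(x_1,q)\mapsto\dots\mapsto(x_r,q)\mapsto T .
  \end{equation*}
  These cycles are disjoint. Their product $\theta_{ab}$ satisfies
  $\theta_{ba}=\theta_{ab}^{-1}$, and we join $(a,\sigma)$ to
  $(b,\theta_{ab}\sigma)$. The copy leaving seat $T$ remains at
  $x_0=a$, and the copy entering it remains at $x_r=b$. The other
  copies in the cycle each advance one step along $T[a,b]$. By
  \eqref{eqn:kirchhoff}, the net number of copies going from $x$ to
  $y$ is $\tau I_{ab}(x,y)$.

  \emph{Exchanges.} Fix $a$. An \emph{option from $x$ to $y$} is a
  pair $(s,y)$, where $s$ is a seat with $\ell_a(s)=x$ and $y\sim
  x$. Call it \emph{used} if a carriage move out of $a$ takes the
  occupant of $s$ to $y$. Since indices are reserved, no option is
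  used twice. There are $m+\tau\delta_a(x)$ options from $x$ to
  $y$. If $U(x,y)$ of them are used, then \eqref{eqn:star} gives
  \begin{equation*}
    U(x,y)-U(y,x)=\tau\sum_{b\sim a}I_{ab}(x,y)
    =\tau\delta_a(x)-\tau\delta_a(y).
  \end{equation*}
  Hence, there are equally many unused options from $x$ to $y$ and
  from $y$ to $x$. Match them in pairs, so that the options of the
  seats $(x,m)$ and $(y,m)$ are matched to each other. For each
  matched pair $(s,y)$, $(s',x)$ and each $\sigma$, join $(a,\sigma)$
  to $\bigl(a,(s\ s')\sigma\bigr)$.

  \emph{Idle moves.} For distinct seats with $\ell_a(s)=\ell_a(s')$,
  also join $(a,\sigma)$ to $\bigl(a,(s\ s')\sigma\bigr)$.

  The edges at a given vertex lead to distinct vertices, so $H$ is
  simple. For fixed $a$, the transpositions in the exchanges and idle
  moves connect all the seats, so they generate $\Sym(\Sigma)$. The
  carriage moves connect the different values of $a$, so $H$ is
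  connected. At each vertex, every option is realized by exactly one
  edge, and therefore every $\pi_k$ is a submersion.

  Finally, both sides of \eqref{eqn:replication} vanish on exchanges
  and idle moves. On a carriage move from $a$ to $b$, the left side is
  $\tau\langle I_{ab},f\rangle$, which equals
  $\tau\bigl(h(b)-h(a)\bigr)$ by \eqref{eqn:current}.
\end{proof}

Taking $f=\dd_i v$, we see that the total marginal contribution of
player $i$ to all the copies is the gradient of $\tau v_i\circ\rho$.

\subsection{From arbitrary graphs to coalition graphs}

The graph $H$ is not a coalition graph, so the axioms do not apply to
it directly. The following construction will bridge this gap.

Let $G=(V,E)$ be a connected subgraph of the hypercube on $N$ that
contains $\emptyset$ and has an $i$-edge for every $i$. Given
$R\in V$, we define a graph $G^R$. Its players are a bystander $\ast$,
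one agent for each $i\in R$, and two agents $i_0,i_1$ for each
$i\notin R$. For a set $S'$ of these players, let $\kappa(S')$ be the
set of $i\in N$ having an odd number of agents in $S'$. The vertices
of $G^R$ are all $S'$ with $\kappa(S')\in V$. The bystander can always
move. When $i$ can move at $\kappa(S')$, exactly one of her agents can
move at $S'$: her only agent if $i\in R$, and otherwise $i_0$ if
$\ast\notin S'$ and $i_1$ if $\ast\in S'$. There are no other edges.

\begin{lemma}
  \label{lem:doubling}
  The graph $G^R$ is a coalition graph, and $\kappa\colon G^R\to G$ is
  a submersion taking $\emptyset$ to $\emptyset$ and the grand
  coalition to $R$. The vertex set of $G^\emptyset$ is closed under
  complementation.
\end{lemma}

\begin{proof}
  Everything except connectedness is immediate from the definition. By
  lifting paths, each vertex is connected to a vertex in
  $\kappa^{-1}(\emptyset)$. Two vertices in this fiber differ by
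  toggling $\ast$ and some of the pairs $\{i_0,i_1\}$. To toggle one
  such pair, lift a path leading to an $i$-edge, cross that edge,
  toggle $\ast$, cross back, toggle $\ast$ again, and retrace the
  path.
\end{proof}

For the rest of the proof of Theorem~\ref{thm:main}, let $\phi$ be any
value satisfying (a)--(c).

\begin{lemma}
  \label{lem:null}
  The value $\phi$ has the null-player property.
\end{lemma}

\begin{proof}
  By marginality, it suffices to prove $\phi_i(G,0)=0$. We use the
  following observation. Suppose that a set $A$ of players has odd
  size and that exactly one of its members can move at each
  vertex. Then $A$ is the team in a complete delegation of the
  one-player graph, so its total payoff in the zero game is $0$.

  If $i$ can always move, take $A=\{i\}$. Otherwise, add players
  $\ast,b_0,b_1$ to form a graph $G'$ on the vertex set
  $V\times2^{\{\ast,b_0,b_1\}}$. The old players move as in $G$, and
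  $\ast$ can always move. Wherever $i$ cannot move, $b_0$ can move if
  $\ast$ is absent, and $b_1$ can move if $\ast$ is present. This
  graph is connected, and it is a complete delegation of $G$ with
  three bystanders. Write $c=\phi(G',0)$. By invariance and
  efficiency, $c_i=\phi_i(G,0)$ and $c_\ast+c_{b_0}+c_{b_1}=0$. The
  observation, applied to $\{\ast\}$ and $\{i,b_0,b_1\}$, gives
  $c_\ast=0$ and $c_i+c_{b_0}+c_{b_1}=0$. Hence, $c_i=0$.
\end{proof}

\begin{lemma}
  \label{lem:functional}
  Let $X\neq Y$ be vertices of a graph $H$. There is an additive map
  $\Lambda$ from flows on $H$ to $\mathbb{R}$ with the following
  properties:
  \begin{enumerate}[label=(\roman*)]
  \item $\Lambda(\dd u)=u(Y)-u(X)$ for every function $u$.
  \item If $\pi\colon H\to G$ is a submersion onto a coalition graph
    with $\pi(X)=\emptyset$ and $\pi(Y)=N$, then
    $\phi_i(G,v)=\Lambda(\pi^\ast\dd_i v)$ for all $v$ and $i$.
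  \end{enumerate}
\end{lemma}

\begin{proof}
  We first pass to the mod $2$ homology cover of $H$. Regard the edges
  of $H$ as players. To each walk starting at $X$, associate the set
  $C$ of edges that it traverses an odd number of times. The set $C$
  determines the endpoint $Z$ of the walk, since its vertices of odd
  degree form $\{X\}\sd\{Z\}$. Let $\widetilde H$ have these sets as
  vertices, and let $e$ be able to move at $C$ when $e$ is incident to
  $Z$. Then $C\mapsto Z$ is a covering $\widetilde H\to H$, which
  sends every $e$-edge onto $e$.

  Choose a vertex $R$ over $Y$, and let $G'=\widetilde H^R$. By
  Lemma~\ref{lem:doubling}, this is a coalition graph with a
  submersion $\omega\colon G'\to H$ that takes $\emptyset$ to $X$ and
  the grand coalition to $Y$. Each edge $e$ of $H$ has a set $A_e$ of
  one or two agents, whose edges are exactly those lying over $e$.

  Orient the edges of $H$. Given a function $u$ on $H$, consider the
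  game $u\circ\omega-u(X)$. The marginal contributions of an agent in
  $A_e$ are determined by the number $\dd u(e)$. By marginality, the
  total payoff to $A_e$ is $F_e\bigl(\dd u(e)\bigr)$ for some function
  $F_e\colon\mathbb{R}\to\mathbb{R}$. By Lemma~\ref{lem:null},
  $F_e(0)=0$ and the bystander receives nothing. Efficiency therefore
  gives
  \begin{equation}
    \label{eqn:cauchy}
    \sum_eF_e\bigl(\dd u(e)\bigr)=u(Y)-u(X)\qquad\text{for all } u .
  \end{equation}
  For $e=(Z,W)$, take $u=\alpha\delta_W-\beta\delta_Z$. Since $H$ is
  simple, $F_e(\alpha+\beta)$ is the only term on the left that
  involves both $\alpha$ and $\beta$. Subtracting the instances
  $(\alpha,0)$ and $(0,\beta)$ of \eqref{eqn:cauchy} from the instance
  $(\alpha,\beta)$ yields
  $F_e(\alpha+\beta)=F_e(\alpha)+F_e(\beta)$. Thus,
  $\Lambda(f)\coloneqq\sum_eF_e\bigl(f(e)\bigr)$ is additive and
  satisfies (i).

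  For (ii), note that $\pi\circ\omega$ is a complete delegation, where
  the team of $i$ is the union of the $A_e$ for which $\pi(e)$ is an
  $i$-edge. In the game $v\circ\pi\circ\omega$, this team receives
  $\Lambda(\pi^\ast\dd_i v)$.
\end{proof}

\subsection{Uniqueness of the value and of the component games}

It remains to account for the copies in the fixed seats, which need
not travel from $\emptyset$ to $N$. We do this by working on
$G^\emptyset$, where every vertex can serve as the empty coalition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $G$, $v$, and $i$. Let $W$ be the vertex set of $G^\emptyset$,
  and let $\bar x\in W$ denote the complement of $x\in W$. Put
  \begin{equation*}
    f\coloneqq\kappa^\ast\dd_i v
    =\dd_{i_0}(v\circ\kappa)+\dd_{i_1}(v\circ\kappa),
  \end{equation*}
  so that $Pf=\dd(v_i\circ\kappa)$ by \eqref{eqn:natural}.

  For $x\in W$, the map $t_x(S)\coloneqq S\sd x$ carries $G^\emptyset$
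  isomorphically onto a coalition graph $G_x$. It preserves the player
  on each edge, and it takes $x$ to $\emptyset$ and $\bar x$ to the
  grand coalition. Define a game $v^x$ on $G_x$ by
  $v^x\circ t_x=v\circ\kappa-v\bigl(\kappa(x)\bigr)$, and let
  \begin{equation*}
    c(x)\coloneqq\phi_{i_0}(G_x,v^x)+\phi_{i_1}(G_x,v^x).
  \end{equation*}

  Apply Theorem~\ref{thm:replication} to $G^\emptyset$, with any
  admissible $m$. Choose $y\in W$ with $\kappa(y)=N$. Let $\iota$ be
  the permutation of seats that fixes each tree and sends $(x,q)$ to
  $(\bar x,q)$. Take $\Lambda$ from Lemma~\ref{lem:functional}, for
  the vertices $X=(\emptyset,\mathrm{id})$ and $Y=(y,\iota)$ of $H$.

  If $k$ is a tree, then $\kappa\circ\pi_k$ takes $X$ to $\emptyset$
  and $Y$ to $N$, so $\Lambda(\pi_k^\ast f)=\phi_i(G,v)$. If
  $k=(x,q)$, then $t_x\circ\pi_k$ takes $X$ to $\emptyset$ and $Y$ to
  the grand coalition of $G_x$, so $\Lambda(\pi_k^\ast f)=c(x)$.
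  Applying $\Lambda$ to \eqref{eqn:replication} now gives
  \begin{equation*}
    \tau\,\phi_i(G,v)+m\sum_{x\in W}c(x)=\tau\,v_i(N),
  \end{equation*}
  where $\tau$ counts the spanning trees of $G^\emptyset$. This holds
  for all large $m$, and no other quantity in it depends on
  $m$. Therefore, $\sum_xc(x)=0$ and $\phi_i(G,v)=v_i(N)$.
\end{proof}

The corresponding axioms determine the whole decomposition.

\begin{corollary}
  Suppose that a rule assigns games $\psi_i(G,v)$ on $G$, for
  $i\in N$, to every game on every coalition graph. Suppose that they
  sum to $v$, that for each $G$ the game $\psi_i(G,v)$ depends only on
  $\dd_i v$, and that
  $\psi_i(G,v)\circ\pi=\sum_{j\in N'_i}\psi_j(G',v\circ\pi)$ for every
  delegation. Then $\psi_i(G,v)=v_i$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, the rule agrees with the component games
  at every grand coalition. For any $R\in V$, apply this to the
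  delegation $G^R\to G$ and use \eqref{eqn:components}.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:main} also has a strategic reading. Under
  efficiency and the null-player property, the teams always share
  exactly $v(N)$. Hence, for any other value with these properties and
  marginality, there is a delegation from which some player strictly
  profits.
\end{remark}

\begin{remark}
  None of the axioms can be omitted. The zero value violates only (a),
  and the Hodge value of the game $v+v^2-v(N)v$ violates only (b).

  Both ingredients of (c) are needed as well. Consider the weighted
  Hodge values recalled in Section~\ref{sec:weighted}. With weights
  $w(a,b)=\deg(a)\deg(b)$, we get invariance under all complete
  delegations without bystanders, since coverings preserve
  degrees. With weights $w(S,S\cup\{i\})=2^{\lvert S\rvert}$, we get
  invariance under all delegations with one-member teams, since the
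  weights of the uncollapsed edges at $S'$ are all multiplied by
  $2^{\lvert S'\rvert-\lvert\pi(S')\rvert}$. Neither is the Hodge
  value. To see this, take the glove game, in which a coalition is
  worth $1$ if it contains player $1$ and one or both of players $2$
  and $3$, and remove the vertex $\{2\}$ from the cube. The Hodge
  value pays player $2$ the amount $\frac{3}{10}$, and the first
  weighting pays $\frac14$ \citep{StTe2019}. The second pays
  $\frac27$.
\end{remark}

\section{Weights, irreversible cooperation, and ranking}

\subsection{Games with weighted edges}
\label{sec:weighted}

Let the edges carry positive weights $w$, modeling the players'
willingness to move. The \emph{weighted Hodge value} is defined using
the inner product $\sum wfg$ \citep{StTe2019}. In a \emph{weighted
  delegation}, we replace unique lifting by the following condition:
there is a constant $\lambda>0$ such that, for every $S'$ and every
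edge $e$ at $\pi(S')$, the edges at $S'$ lying over $e$ have total
weight $\lambda w(e)$. Then
$\dd_{w'}^\ast\pi^\ast f=\lambda(\dd_w^\ast f)\circ\pi$, so the
weighted Hodge value is invariant under complete weighted delegations.

\begin{theorem}
  Suppose that a value on weighted coalition graphs satisfies
  efficiency, marginality, and invariance under complete weighted
  delegations. Then it equals the weighted Hodge value whenever the
  weights are rational. If it is continuous in $w$, then it equals the
  weighted Hodge value for all weights.
\end{theorem}

\begin{proof}
  For unit weights, this is Theorem~\ref{thm:main}. For rational
  weights, choose $\lambda$ so that $\lambda w$ is
  integer-valued. Give player $i$ agents numbered $1,\dots,r_i$, where
  $r_i$ is the maximum of $\lambda w$ over the $i$-edges, and map sets
  of agents to coalitions by parity. Let agent number $q$ be able to
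  move when $i$ can move along an edge $e$ with $\lambda w(e)\geq
  q$. The component $G_1$ of $\emptyset$ has an edge for every agent
  and a vertex $R$ over $N$. With unit weights, $G_1^R$ is a complete
  weighted delegation of $(G,w)$. The two values agree on $G_1^R$, so
  they agree on $(G,w)$. The last claim follows by density.
\end{proof}

\begin{remark}
  Some regularity is needed for irrational weights. The weighted Hodge
  value is $\langle I,\dd_i v\rangle$, where $I$ is the unit
  electrical current from $\emptyset$ to $N$ with conductances $w$,
  and the pairing is unweighted. Conservation of current, and the fact
  that the current upstairs sums to the current downstairs, are linear
  identities with integer coefficients. Hence, we may replace $I$ by
  $I+D\circ I$, for any additive $D\colon\mathbb{R}\to\mathbb{R}$ with
  $D(1)=0$, without violating the three axioms.
\end{remark}

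\subsection{Precedence constraints}

In the setting of \citet{FaKe1992}, the value selected by our axioms
is still an average over feasible orders, although the orders need not
be equally likely. In particular, it pays every player a nonnegative
amount in a monotone game.

\begin{proposition}
  Let $G$ be the subgraph of the hypercube induced by the down-sets of
  a partial order on $N$. There is a probability distribution on the
  linear extensions such that, for every $v$, the Hodge value of each
  player is her expected marginal contribution.
\end{proposition}

\begin{proof}
  The current $I_{\emptyset N}$ is a positive multiple of $\dd g$,
  where $g(\emptyset)=0$, $g(N)=1$, and $g$ is harmonic elsewhere. We
  show that $g$ is nondecreasing, by a standard monotone coupling.

  Let $S^{+i}$ be $S\cup\{i\}$ if this is a down-set and $S$
  otherwise, and define $S^{-i}$ likewise from $S\setminus\{i\}$. Both
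  maps preserve inclusion, because down-sets are closed under union
  and intersection. Starting from $\delta_N$, repeatedly replace the
  value at each $S\neq\emptyset,N$ by the average of the values at
  $S^{+i}$ and $S^{-i}$, over all $i\in N$. Each iterate is
  nondecreasing with values in $[0,1]$. The iterates converge to the
  probability that the associated random walk reaches $N$ before
  $\emptyset$, which is $g$.

  Thus, $I_{\emptyset N}$ is a unit flow that is nonnegative in the
  direction of inclusion. It is therefore a convex combination of
  increasing paths from $\emptyset$ to $N$, and the claim follows from
  \eqref{eqn:current}.
\end{proof}

\subsection{Games with irreversible cooperation}

So far, a player who can join a coalition can also leave it. Many
models of restricted cooperation allow only joining, and the principle
of delegation gives a unique value in that setting too.

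A \emph{forward graph} is a coalition graph in which every vertex lies
on an increasing path from $\emptyset$ to $N$. We direct its edges
upward and call them arcs. A \emph{forward submersion} of directed
graphs maps each arc to an arc or a vertex, and each arc leaving
$\pi(X)$ has exactly one lift leaving $X$. A \emph{forward delegation}
between forward graphs is a choice of disjoint, nonempty teams for
which
\begin{equation*}
  \pi(S')\coloneqq\{i\in N:S'\cap N'_i\neq\emptyset\}
\end{equation*}
is a forward submersion. That is, a player joins when the first of her
agents does.

The \emph{sequential value} is defined by starting at $\emptyset$ and
repeatedly admitting a player chosen uniformly from those who can
join. Each player receives her expected marginal contribution. This is
one of the Markovian values of \citet{FaGr2012}, and on the full
hypercube it is the Shapley value. By Example~\ref{ex:bystander}, it
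differs in general from the value of \citet{FaKe1992}.

\begin{theorem}
  \label{thm:forward}
  The sequential value is the unique value on forward graphs
  satisfying efficiency, marginality, and invariance under forward
  delegation.
\end{theorem}

\begin{proof}
  The sequential value is clearly efficient and satisfies
  marginality. It is invariant because a forward submersion maps the
  random walk upstairs to the random walk downstairs, once repeated
  states are deleted. Let $\phi$ be any value with the three
  properties.

  First, $\phi$ has the null-player property. Given $i$, add a
  bystander $b$ who can join exactly when $i$ cannot, and keep the
  vertices reachable from $\emptyset$. In the zero game, $b$ receives
  $0$ by invariance and efficiency. The new graph is also a forward
  delegation of the one-player graph, with team $\{i,b\}$. Hence,
  $\phi_i(G,0)=0$, and marginality gives the claim.

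  Next, we replicate. Let $q$ be a common multiple of the nonzero
  out-degrees of $G$, and take $K=q^{\lvert N\rvert}$ copies. We build
  a directed graph $H$ on the states in $V^K$ reachable from
  $X=(\emptyset,\dots,\emptyset)$. At each state, and for each
  occupied $S\neq N$ with successors $S_1,\dots,S_p$, divide the
  copies at $S$ into $p$ equal groups. For each $s\in\mathbb{Z}/p$,
  include an arc that sends group $r$ to $S_{r+s}$ for all $r$,
  leaving the other copies in place. The division is possible because,
  inductively, the number of copies at $S$ is a multiple of
  $q^{\lvert N\rvert-\lvert S\rvert}$. The graph $H$ is simple and
  acyclic, its only sink is $Y=(N,\dots,N)$, and the coordinate maps
  $\pi_k$ are forward submersions.

  Fix $v$ and $i$, and let $g(S)$ be the expected sum of $\dd_i v$
  along the random walk from $S$ to $N$. Then $g(N)=0$, and $g(S)$ is
  the average of $\dd_i v(S,S_r)+g(S_r)$ over $r$. Therefore,
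  \begin{equation}
    \label{eqn:forward}
    \sum_k\pi_k^\ast\dd_i v=-\dd\sum_kg\circ\pi_k .
  \end{equation}

  Finally, form a forward graph $G'$ whose players are the arcs of
  $H$. Starting from $\emptyset$, players join by extending a directed
  path from $X$. Once the path reaches $Y$, the remaining players join
  one at a time in a fixed order. Let $\omega$ map a coalition in the
  first phase to the endpoint of its path, and one in the second phase
  to $Y$. In the game $u\circ\omega-u(X)$, player $e$ contributes
  $\dd u(e)$ in the first phase and $0$ in the second. Her payoff is
  thus $F_e\bigl(\dd u(e)\bigr)$ with $F_e(0)=0$, and
  \eqref{eqn:cauchy} holds. As in Lemma~\ref{lem:functional}, the map
  $\Lambda(f)=\sum_eF_e\bigl(f(e)\bigr)$ is additive.

  Each $\pi_k\circ\omega$ is a forward delegation, in which the team
  of $i$ consists of the arcs that $\pi_k$ maps to $i$-arcs. Hence,
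  $\phi_i(G,v)=\Lambda(\pi_k^\ast\dd_i v)$ for every $k$. Applying
  $\Lambda$ to \eqref{eqn:forward} gives $K\phi_i(G,v)=Kg(\emptyset)$,
  as required.
\end{proof}

\subsection{Ranking from incomplete comparisons}

Now let the vertices of a graph be alternatives, and let $f(x,y)$ be
the margin by which $y$ beats $x$. A \emph{rating method} assigns to
each graph and flow a function $r(G,f)$ on the vertices, defined up to
an additive constant. The least-squares method, or HodgeRank
(\citet{JiLiYaYe2011}), is given by $\dd r(G,f)=Pf$.
\citet{Csato2019} characterized it on complete graphs, assuming
invariance under adding a circulation around a triangle, and proposed
incomplete comparisons as a problem for further study. The next result
covers that case and assumes nothing about circulations.

\begin{theorem}
  The least-squares method is the unique rating method satisfying the
  following:
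  \begin{enumerate}[label=(\roman*)]
  \item $r(G,\dd u)=u$.
  \item $r(G,f+f')=r(G,f)+r(G,f')$.
  \item $r(H,\pi^\ast f)=r(G,f)\circ\pi$ for every submersion
    $\pi\colon H\to G$.
  \end{enumerate}
  For each $p$, the same is true on the class of $p$-regular graphs,
  even if (iii) is required only for coverings.
\end{theorem}

Condition (iii) says that ratings are unchanged if each alternative is
replaced by clones having the same record, where clones may also tie
with one another.

\begin{proof}
  The least-squares method satisfies (iii) by
  \eqref{eqn:natural}. Conversely, write $r=r(G,f)$ and $Pf=\dd
  h$. Applying $r(H,\cdot)$ to \eqref{eqn:replication} shows that
  $\sum_kr\circ\pi_k-\tau h\circ\rho$ is constant. At $(a,\sigma)$,
  the sum equals $\tau r(a)+m\sum_xr(x)$, so $r-h$ is constant.

  If $G$ is $p$-regular, we need a replication in which every copy
  moves along every edge. For $a\sim b$, let
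  $c_{ab}=\tau(I_{ab}-\chi_{ab})$. This is an integer flow with
  $\dd^\ast c_{ab}=0$ and $c_{ba}=-c_{ab}$, and
  $\sum_{b\sim a}c_{ab}=0$ by \eqref{eqn:star}. For $x\sim y$, put
  \begin{equation*}
    t_{ab}(x,y)\coloneqq M+2\tau\,\delta_a(x)\delta_b(y)+c_{ab}(x,y),
  \end{equation*}
  with the integer $M$ large enough to make these numbers
  positive. Then
  \begin{gather*}
    t_{ba}(y,x)=t_{ab}(x,y),\qquad
    t_{ab}(x,y)-t_{ab}(y,x)=2\tau I_{ab}(x,y),\\
    \sum_{y\sim x}t_{ab}(x,y)=\sum_{b\sim a}t_{ab}(x,y)
    =pM+2\tau\delta_a(x).
  \end{gather*}

  Take $2\tau$ seats on the carriage and $pM$ fixed seats at each
  vertex. For fixed $a$ and $x$, every row and column of the
  $p\times p$ matrix $\bigl(t_{ab}(x,y)\bigr)_{b,y}$ sums to the
  number of seats at $x$. By K\H{o}nig's theorem, the matrix is a sum
  of that many permutation matrices, and we assign one to each
  seat. Thus, each seat $s$ has a bijection $y_{a,s}$ from the
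  neighbors of $a$ to those of $\ell_a(s)$. Choose permutations
  $\theta_{ab}=\theta_{ba}^{-1}$ of the seats that carry
  \begin{equation*}
    \{s:\ell_a(s)=x,\ y_{a,s}(b)=y\}\quad\text{onto}\quad
    \{s:\ell_b(s)=y,\ y_{b,s}(a)=x\}
  \end{equation*}
  for all $x\sim y$. This is possible because both sets have
  $t_{ab}(x,y)$ elements.

  Join $(a,\sigma)$ to $(b,\theta_{ab}\sigma)$, and let $H$ be any
  component of the resulting graph. Then $H$ is $p$-regular, the maps
  $\rho$ and $\pi_k$ are coverings, and \eqref{eqn:replication} holds
  with $2\tau$ in place of $\tau$. The argument of the first paragraph
  now applies.
\end{proof}

\section{Conclusion}

Efficiency, marginality, and invariance under delegation determine a
single value for games with restricted cooperation. When moves are
reversible, it is the Hodge value; when they are irreversible, it is
the sequential value. In both cases, the reason is that coupled copies
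of a game can be made inessential. In particular, the inner product
used to define the Hodge decomposition, which appeared to be a
modeling choice, can be replaced by axioms that do not mention it.

Our proofs apply the axioms to auxiliary games with very many players,
and these need not belong to the same special class as the original
game. We do not know how many agents are really necessary, or which
values survive if delegations must stay within a smaller class, such
as games with precedence constraints.

\begin{thebibliography}{99}

\bibitem[Baker and Norine(2009)]{BaNo2009}
M.~Baker and S.~Norine, Harmonic morphisms and hyperelliptic graphs,
\emph{Int. Math. Res. Not.} (2009), 2914--2955.

\bibitem[Bollob\'as(1998)]{Bollobas1998}
B.~Bollob\'as, \emph{Modern Graph Theory}, Springer, New York, 1998.

\bibitem[Calvo and Guti\'errez-L\'opez(2015)]{CaGu2015}
E.~Calvo and E.~Guti\'errez-L\'opez, The value in games with
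restricted cooperation, discussion paper DPEB 01/15, Universitat de
Val\`encia, 2015.

\bibitem[Csat\'o(2019)]{Csato2019}
L.~Csat\'o, A characterization of the Logarithmic Least Squares
Method, \emph{European J. Oper. Res.} 276 (2019), 212--216.

\bibitem[Derks and Haller(1999)]{DeHa1999}
J.~Derks and H.~Haller, Null players out? Linear values for games with
variable supports, \emph{Int. Game Theory Rev.} 1 (1999), 301--314.

\bibitem[Faigle and Grabisch(2012)]{FaGr2012}
U.~Faigle and M.~Grabisch, Values for Markovian coalition processes,
\emph{Econom. Theory} 51 (2012), 505--538.

\bibitem[Faigle and Kern(1992)]{FaKe1992}
U.~Faigle and W.~Kern, The Shapley value for cooperative games under
precedence constraints, \emph{Internat. J. Game Theory} 21 (1992),
249--266.

\bibitem[Jiang et~al.(2011)]{JiLiYaYe2011}
X.~Jiang, L.-H. Lim, Y.~Yao, and Y.~Ye, Statistical ranking and
combinatorial Hodge theory, \emph{Math. Program.} 127 (2011),
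203--244.

\bibitem[Khmelnitskaya et~al.(2016)]{KhSeTa2016}
A.~Khmelnitskaya, \"O.~Sel\c{c}uk, and D.~Talman, The Shapley value
for directed graph games, \emph{Oper. Res. Lett.} 44 (2016), 143--147.

\bibitem[Lange and Grabisch(2009)]{LaGr2009}
F.~Lange and M.~Grabisch, Values on regular games under Kirchhoff's
laws, \emph{Math. Social Sci.} 58 (2009), 322--340.

\bibitem[Leighton(1982)]{Leighton1982}
F.~T. Leighton, Finite common coverings of graphs, \emph{J. Combin.
  Theory Ser. B} 33 (1982), 231--238.

\bibitem[Lim(2021a)]{Lim2021a}
T.~Lim, Axiomatic and probabilistic foundations for the
Hodge-theoretic Shapley value, arXiv:2106.15094.

\bibitem[Lim(2021b)]{Lim2021b}
T.~Lim, Hodge theoretic reward allocation for generalized cooperative
games on graphs, arXiv:2107.10510.

\bibitem[Lim(2022)]{Lim2022}
T.~Lim, Cooperative networks and Hodge-Shapley value,
arXiv:2203.06860.

\bibitem[Shapley(1953)]{Shapley1953}
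L.~S. Shapley, A value for $n$-person games, in \emph{Contributions to
  the Theory of Games II}, Princeton University Press, 1953, 307--317.

\bibitem[Stern and Tettenhorst(2019)]{StTe2019}
A.~Stern and A.~Tettenhorst, Hodge decomposition and the Shapley value
of a cooperative game, \emph{Games Econom. Behav.} 113 (2019),
186--198.

\bibitem[Urakawa(2000)]{Urakawa2000}
H.~Urakawa, A discrete analogue of the harmonic morphism and Green
kernel comparison theorems, \emph{Glasg. Math. J.} 42 (2000),
319--334.

\bibitem[Young(1985)]{Young1985}
H.~P. Young, Monotonic solutions of cooperative games,
\emph{Internat. J. Game Theory} 14 (1985), 65--72.

\end{thebibliography}

\end{document}
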